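# A short variational proof of the Szegő limit theorem for hydrogen Zeeman clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avendaño-Camacho, Hislop and Villegas-Blas found the limiting distribution of the eigenvalues into which a highly excited hydrogen level splits in a magnetic field of strength $Bh^q$, for $q>33/2$. We give a short proof using the min–max principle, one integration by parts and a Riemann sum. The proof works for every $q>1$, and it locates each eigenvalue of the cluster with an explicit error bound. For $0<q<1$, neighbouring clusters overlap.

## 1. Results and background

Let $n\ge1$ be an integer and let $h=1/n$. On $\mathbb R^3$ write $r=|x|$, let $(s,\phi,x_3)$ be cylindrical coordinates, and put $A=\frac12(-x_2,x_1,0)$ and $L_3=-i\partial_\phi$. The hydrogen atom in a magnetic field of strength $b\ge0$ has the Hamiltonian

$$
H_b=\frac12(-ih\nabla-bA)^2-\frac1r=H_0-\frac{bh}{2}L_3+\frac{b^2}{8}s^2 \tag{1}
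$$

on $L^2(\mathbb R^3)$. As usual, $H_b$ is the closure of this operator on $C_c^\infty(\mathbb R^3)$. It is self-adjoint and bounded below [2, 5].

The eigenvalues of $H_0$ are $e_k=-n^2/(2k^2)$ for $k\ge1$. The eigenvalue $e_n=-\frac12$ has multiplicity $n^2$, and its distance from the rest of the spectrum is

$$
g=e_{n+1}-e_n=\frac{2n+1}{2(n+1)^2}.
$$

Note that $g/h\to1$ as $n\to\infty$, and that $g<\frac14$ for $n\ge3$.

**Theorem 1 (the cluster).** *Let $n\ge3$ and $0<b\le g/4$. The spectrum of $H_b$ in the interval*

$$
I=\{E:\ |E+\tfrac12|<g-b\}
$$

*consists of exactly $n^2$ eigenvalues, counted with multiplicity. They lie within distance $b$ of $-\frac12$. They can be labelled $E_{m,j}$, with $|m|<n$ and $1\le j\le n-|m|$, so that*

$$
0\le E_{m,j}+\frac12+\frac{bhm}{2}\le\frac98\,b^2 . \tag{2}
$$

To describe the limit, consider the Kepler Hamiltonian $G(x,p)=\frac12|p|^2-1/|x|$ and its energy surface $\Sigma=\{G=-\frac12\}$. The normalized Liouville measure $\mu_L$ on $\Sigma$ is the probability measure proportional to $\delta(G+\frac12)\,dx\,dp$. Put $\ell=x\times p$.

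Also let $\mathcal A$ be the set of orthonormal pairs $(\xi,\eta)$ in $\mathbb R^4$, and let $\mu$ be its $SO(4)$-invariant probability measure.

**Theorem 2 (the Szegő limit).** *Fix $B>0$ and let $b=B\epsilon(h)$, where $\epsilon(h)>0$ and $\epsilon(h)/h\to0$ as $h\to0$. Then Theorem 1 applies for all large $n$, and for every continuous function $\rho$ on $\mathbb R$,*

$$
\begin{aligned}
\lim_{n\to\infty}\frac1{n^2}\sum_{m,j}\rho\left(\frac{E_{m,j}+\frac12}{\epsilon(h)}\right)
&=\int_\Sigma\rho\left(-\tfrac B2\,\ell_3\right)d\mu_L\\
&=\int_{\mathcal A}\rho\left(-\tfrac B2(\xi_1\eta_2-\xi_2\eta_1)\right)d\mu\\
&=\int_{-1}^1\rho\left(-\tfrac B2\,u\right)(1-|u|)\,du .
\end{aligned} \tag{3}
$$

### Previous results

Limit theorems for eigenvalue clusters go back to Weinstein [10] and Guillemin. Uribe and Villegas-Blas [8] treated bounded pseudodifferential perturbations of hydrogen of size $O(h^{1+\delta})$.

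The Zeeman perturbation is unbounded. For it, the three formulas in (3) are Theorems 1.1, 1.2 and 1.3 of Avendaño-Camacho, Hislop and Villegas-Blas [1], who assume $\epsilon(h)=h^q$ with $q>33/2$. In their notation, $N=n-1$ and $\alpha=\xi+i\eta$. They define the cluster by a circle about $-\frac12$ whose radius, in our units, is of order $h$ and less than $g/2$. For large $n$ that radius lies between $b$ and $g-b$, so their cluster is the one in Theorem 1.

The proof in [1] has three parts.

- The cluster is constructed from quantitative versions of the resolvent estimates of Avron, Herbst and Simon [2].
- Its moments are computed using hydrogen coherent states, their decay, and stationary phase.
- The limit measure is identified using Moser's regularization and a formula for the Haar measure of $SO(4)$.

Section 7 of [1] gives a second route to the last formula in (3), for $q>19$, through an eigenvalue approximation and a Riemann sum. It credits a similar approximation to Karasev and Novikova [4]. This route still needs the resolvent estimates and the decay of coherent states. The same thresholds $33/2$ and $19$ appear in the later announcement [9]. I know of no other proof of (3).

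### What is new

The main contribution is the direct proof of Theorem 1 in Section 3. On an eigenspace of $L_3$, the perturbation in (1) is a constant plus a nonnegative potential. Dropping the potential gives the lower bound in (2), and using hydrogen eigenfunctions as trial functions gives the upper bound.

This argument replaces all of the resolvent and coherent-state analysis. We then take the Riemann sum as in [1, §7] and identify the limit by a one-dimensional integral. No result of [1] is used.

The proof also weakens the hypothesis from $q>33/2$ to $q>1$, the range suggested on heuristic grounds in the introduction of [1].

## 2. Standard facts

As in [2], decompose $L^2(\mathbb R^3)$ into the sectors $\mathcal H_m=\ker(L_3-m)$, $m\in\mathbb Z$. Since $H_b$ commutes with rotations about the $x_3$-axis, it is the direct sum of its restrictions

$$
H_b^m=H_0^m-\frac{bhm}{2}+\frac{b^2}{8}s^2 . \tag{4}
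$$

The projection onto $\mathcal H_m$ is a weighted average of rotations, so it preserves $C_c^\infty(\mathbb R^3)$. Hence $C_c^\infty\cap\mathcal H_m$ is a core for $H_b^m$ for every $b\ge0$. Every $\psi\in H^1\cap\mathcal H_m$ with $r\psi\in L^2$ lies in the form domain of $H_b^m$, and (4) holds for such $\psi$ as an identity of quadratic forms.

We use two textbook results.

**The hydrogen spectrum** [7, Ch. 10]. The negative spectrum of $H_0^m$ consists of the eigenvalues $e_k$ with $k>|m|$. The multiplicity of $e_k$ is $k-|m|$, with one eigenfunction for each orbital quantum number $l=|m|,\dots,k-1$. Each eigenfunction lies in $H^2$ and is a polynomial in $x_1,x_2,x_3,r$ times $e^{-cr}$, for some $c>0$.

**The min–max principle** [3, §4.5], [6, §XIII.1]. For a self-adjoint operator $T$ that is bounded below, put

$$
\lambda_i(T)=\inf_{\dim V=i}\ \max_{\psi\in V,\ \|\psi\|=1}\langle\psi,T\psi\rangle .
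$$

Here $V$ ranges over subspaces of the form domain or, equivalently, of any core. Then $\lambda_1(T)$ is the bottom of the spectrum. If $\lambda_D(T)<\lambda_{D+1}(T)$, the spectrum below $\lambda_{D+1}(T)$ consists exactly of the eigenvalues $\lambda_1(T),\dots,\lambda_D(T)$, counted with multiplicity.

## 3. Proof of Theorem 1

The first lemma controls the trial functions. It applies the weighted integration by parts familiar from Agmon-type decay estimates to an extremal vector.

**Lemma 3.** *Let $\mathcal V$ be the span of the eigenfunctions of $H_0$ with eigenvalue at most $-\frac12$. Then $\|r\psi\|\le3\|\psi\|$ for all $\psi\in\mathcal V$.*

*Proof.* Let $P$ be the orthogonal projection onto the finite-dimensional space $\mathcal V$. Choose a unit vector $\psi\in\mathcal V$ that maximizes $M=\|r\psi\|$. It is a top eigenvector of $Pr^2P$, so $Pr^2\psi=M^2\psi$. Since $H_0\psi\in\mathcal V$,

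$$
\langle r^2\psi,H_0\psi\rangle=M^2\langle\psi,H_0\psi\rangle\le-\tfrac12M^2 .
$$

On the other hand, $\psi$ and $\nabla\psi$ decay exponentially, so integration by parts gives

$$
\operatorname{Re}\langle r^2\psi,-\Delta\psi\rangle=\|r\nabla\psi\|^2+\int x\cdot\nabla|\psi|^2\,dx=\|r\nabla\psi\|^2-3 .
$$

As $H_0=-\frac{h^2}{2}\Delta-\frac1r$ and $h\le1$, it follows that

$$
\operatorname{Re}\langle r^2\psi,H_0\psi\rangle\ge-\tfrac32h^2-\langle r\psi,\psi\rangle\ge-\tfrac32-M .
$$

Thus $M^2\le2M+3$, which gives $M\le3$. ∎

The constant $-bhm/2$ in (4) is not bounded below as $m$ varies. The second lemma uses the centrifugal barrier to show that sectors with large $|m|$ still have no spectrum near $-\frac12$.

**Lemma 4.** *If $0\le b\le\frac1{16}$ and $|m|\ge2n$, then $H_b^m\ge-\frac14$.*

*Proof.* On $\mathcal H_m$, the $\phi$-component of $-ih\nabla-bA$ is multiplication by $hm/s-bs/2$. Discard the other two components of the kinetic energy and use $r\ge s$. For $\psi\in C_c^\infty\cap\mathcal H_m$ this gives

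$$
\langle\psi,H_b\psi\rangle\ge\int U(s)\,|\psi|^2\,dx,\qquad U(s)=\frac{(hm-bs^2/2)^2}{2s^2}-\frac1s .
$$

If $s\ge4$, then $U(s)\ge-1/s\ge-\frac14$. If $s<4$, then $|hm-bs^2/2|\ge2-8b\ge\frac32$, and so $U(s)\ge s^{-2}-s^{-1}\ge-\frac14$. ∎

*Proof of Theorem 1.* We have $g<\frac14$ and $b<\frac1{16}$. So $I$ lies below $-\frac14$, and by Lemma 4 only the finitely many sectors with $|m|<2n$ can contribute spectrum to $I$.

Fix such an $m$. Let $D$ be the number of eigenvalues of $H_0^m$ that are at most $-\frac12$, counted with multiplicity. Dropping the last term of (4) gives

$$
\lambda_i(H_b^m)\ge\lambda_i(H_0^m)-\frac{bhm}2\qquad\text{for all } i. \tag{5}
$$

For $i\le D$, use the span of the first $i$ eigenfunctions of $H_0^m$ as a trial space. It is contained in $\mathcal V$, and $s\le r$, so Lemma 3 gives

$$
\lambda_i(H_b^m)\le\lambda_i(H_0^m)-\frac{bhm}2+\frac98b^2\qquad\text{for } i\le D. \tag{6}
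$$

Since $\lambda_{D+1}(H_0^m)\ge-\frac12+g$ and $|hm|<2$, inequality (5) shows that $\lambda_{D+1}(H_b^m)$ lies above $I$. If $|m|\ge n$, then $D=0$, so the sector has no spectrum in $I$.

Suppose that $|m|<n$. By (5) and (6), switching on the field moves each of the first $D$ min–max values by at most $\frac12b+\frac98b^2<b$. The top $n-|m|$ of them start at $-\frac12$. They therefore satisfy (2), and they stay in $I$ because $b<g-b$. The others start at or below $-\frac12-g$, so they stay below $I$.

In particular, $\lambda_D(H_b^m)<\lambda_{D+1}(H_b^m)$. By the min–max principle, the spectrum of $H_b^m$ in $I$ consists of exactly these $n-|m|$ eigenvalues. Finally, $\sum_{|m|<n}(n-|m|)=n^2$. ∎

## 4. Proof of Theorem 2

Since $b/h\to0$ and $g/h\to1$, Theorem 1 applies for large $n$. By (2), the scaled shift $(E_{m,j}+\frac12)/\epsilon(h)$ differs from $-\frac B2hm$ by at most $\frac98Bb$, which tends to zero. Both numbers lie in $[-B,B]$, where $\rho$ is uniformly continuous. Therefore

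$$
\frac1{n^2}\sum_{m,j}\rho\left(\frac{E_{m,j}+\frac12}{\epsilon(h)}\right)=h\sum_{|m|<n}(1-|hm|)\,\rho\left(-\tfrac B2hm\right)+o(1).
$$

The sum on the right is a Riemann sum for the last integral in (3). The following lemma shows that the three integrals in (3) are equal, and so completes the proof.

**Lemma 5.** *Both $\ell_3$ on $(\Sigma,\mu_L)$ and $\xi_1\eta_2-\xi_2\eta_1$ on $(\mathcal A,\mu)$ have probability density $1-|u|$ on $[-1,1]$.*

*Proof.* In each case we find a variable $w$, uniform on $[0,1]$, such that the quantity in question is uniform on $[-\sqrt w,\sqrt w\,]$ given $w$. Its density is then

$$
\int_{u^2}^1\frac{dw}{2\sqrt w}=1-|u| .
$$

We use Archimedes' theorem: any coordinate of a uniform point on the sphere of radius $R$ in $\mathbb R^3$ is uniform on $[-R,R]$.

*The energy surface.* Take $w=|\ell|^2$. Write $x=r\omega$ with $\omega\in S^2$, and $p=p_r\omega+p_\perp$ with $p_\perp\perp\omega$. Let $\chi$ be the polar angle of $p_\perp$ in the plane $\omega^\perp$. Since $w=r^2|p_\perp|^2$,

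$$
dx\,dp=\tfrac12\,dr\,dp_r\,dw\,d\omega\,d\chi,\qquad G=\frac{p_r^2}2+\frac{w}{2r^2}-\frac1r .
$$

On $\Sigma$ we have $r^2p_r^2=1-w-(r-1)^2$, so $0\le w\le1$. Integrating $\delta(G+\frac12)$ over $p_r$ gives $2/|p_r|$. Hence, for $0<w<1$ and $a=\sqrt{1-w}$, the density of $w$ is proportional to

$$
\int_{1-a}^{1+a}\frac{2r\,dr}{\sqrt{a^2-(r-1)^2}}=2\int_{-\pi/2}^{\pi/2}(1+a\sin t)\,dt=2\pi .
$$

(This is Kepler's law that the period depends only on the energy.) So $w$ is uniform on $[0,1]$. The collision orbits form the null set $\{w=0\}$, so regularizing them does not affect (3).

The measure $\mu_L$ is rotation invariant. Given $w$, the vector $\ell$ is therefore uniform on the sphere of radius $\sqrt w$, and Archimedes' theorem applies.

*Orthonormal pairs.* Take $w=\xi_1^2+\xi_2^2$. The point $\xi$ is uniform on $S^3\subset\mathbb C^2$. In the coordinates $\xi=(\sqrt w\,e^{i\theta_1},\sqrt{1-w}\,e^{i\theta_2})$, the surface measure is $\frac12\,dw\,d\theta_1\,d\theta_2$. So $w$ is uniform on $[0,1]$.

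Given $\xi$, the vector $\eta$ is uniform on the unit sphere of the three-dimensional space $\xi^\perp$. We have $\xi_1\eta_2-\xi_2\eta_1=v\cdot\eta$, where $v=(-\xi_2,\xi_1,0,0)$ lies in $\xi^\perp$ and has length $\sqrt w$. Archimedes' theorem applies again. ∎

## 5. Two further consequences

**Sub-clusters.** Under the hypotheses of Theorem 1 we have $b<h/4$, so $\frac98b^2<\frac12bh$. The intervals that (2) assigns to different values of $m$ are therefore disjoint. The cluster thus splits into $2n-1$ sub-clusters, of cardinalities $n-|m|$ and widths at most $\frac98b^2$. This splitting was proved in [1, §7] for $q>19$. It now follows for every $q>1$.

**The threshold $1$ cannot be lowered.** Inequalities (5) and (6) hold for every $b\ge0$. Take $b=Bh^q$ with $0<q<1$. In the sectors $m=\pm(n-1)$, the min–max values coming from $e_n$ equal $-\frac12\mp\frac b2+o(b)$. In the sector $m=0$, those coming from $e_{n-1}$ equal

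$$
-\tfrac12+O(h+b^2)=-\tfrac12+o(b).
$$

For large $n$ the latter lie strictly between the former. The clusters coming from $e_n$ and $e_{n-1}$ then overlap, and no interval isolates the cluster at $-\frac12$.
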